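# The Exact Range of Berry's Conjectures about the Stable Order in PCF

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully abstract cpo-model of PCF carries an extensional and a stable order. Berry conjectured 1) that the two orders form a bidomain, and 2) that the stable order on finite elements is the image of the syntactic order. Müller refuted both conjectures at particular second-order types.

We decide them at every type. Each holds exactly when all parameters of the type are integers or unary functions on integers. Bounded completeness and the weaker chain conjecture hold at exactly the same types.

We then determine what can replace the second conjecture. Müller's improved chain conjecture, which uses half of a strictness test, is true up to second order and false at third order. With the full strictness test we obtain a syntactic characterization of the stable order at all types.

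## 1. Introduction

PCF is the simply typed call-by-name lambda calculus with integers and recursion. Milner [7] constructed its order-extensional fully abstract cpo-model. Berry [1] equipped this model with a second order, the stable order $\le$, under which $f\le g$ means that the trace of $f$ is contained in that of $g$. The syntactic order $A\prec B$ says that $B$ arises from $A$ by filling in occurrences of $\bot$. It implies the stable order. Berry made two conjectures:

**1)** The model consists of bidomains. In particular, the stable order is bounded complete and distributive.

**2)** Any finite elements $a\le b$ are denoted by terms $A\prec B$.

Both hold at first-order types, and also in PCF with a single ground value [1, 5, 8]. Müller [8] showed that both fail at $(\iota\to\iota\to\iota)\to\iota$. With two binary parameters he also refuted bounded completeness and the *chain conjecture*, which allows several $\prec$-steps between $a$ and $b$.

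Call a type $\sigma_1\to\dots\to\sigma_n\to\iota$ **tame** if every $\sigma_k$ is $\iota$ or $\iota\to\iota$. Our main result, Theorem 4.3, is that all four properties hold at tame types and all four fail at every other type. The positive half proves Conjectures 5.2 and 6.7 of [8]. It rests on an intrinsic description of the definable functionals of tame type. The negative half needs new counter-examples with only one binary parameter.

Müller also asked for a syntactic account of the stable order, at least at second order. He proposed to add steps of *strictification*, defined by means of an operator $\mathsf{str}$ [8, Conjecture 7.4]. We show that one such step suffices up to second order, and that at third order no number of steps suffices. If $\mathsf{str}$ is replaced by Paolini's full test $\mathsf{strict?}$ [11], then one $\prec$-step suffices at every type, provided that terms are read as realizers of PCF-elements (Theorem 6.2).

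The closest work besides [8] concerns a different question with the same dividing line. The sequential functionals of a type form a dcpo exactly when the type is tame, by Normann and Sazonov [10] and Normann [9]. We borrow from [9] the downward induction on the set of parameters known to be strict. From [8] we take the device of forcing a parameter to be strict by demanding two different results from it. Our non-definability proofs use Sieber's relations [12].

The paper is organized as follows.

2. Syntax and semantics of PCF: the known facts that we use.
3. Tame types: definability, and the proof of both conjectures.
4. All other types: two counter-examples and the classification.
5. The improved chain conjecture: proof at second order, refutation at third order.
6. The stable order is the image of the syntactic order of PCF+$\mathsf{strict?}$.
7. The maximality conjecture: a short proof.
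8. Outlook.

## 2. Syntax and semantics of PCF

We use the language of [8]. It has the ground type $\iota$, numerals, $\mathsf{suc}$, $\mathsf{pre}$, a conditional testing for $0$, a constant $\bot$ at each type, and $\mathsf Y$. Observational equivalence is written $\cong$.

We use finite case distinctions freely; an unlisted case gives $\bot$. The term $M;N$ evaluates $M$ and then returns $N$. The test $[M=v]$ returns $0$ if $M$ evaluates to $v$, and diverges otherwise. Members of finite sets are coded by numerals. None of this needs $\mathsf Y$. We often identify a closed term with its denotation.

Let $D^\sigma$ be the domains of Milner's model, with the pointwise order $\sqsubseteq$ and the pointwise glb $\sqcap$. The following facts are in [1] and [8, Sections 3, 4 and 6].

**Finite elements.** There are $\mathsf Y$-free terms $\Psi_i$ denoting projections $\psi_i\le\psi_{i+1}\le\mathrm{id}$ with lub $\mathrm{id}$. The image $\mathcal F_i^\sigma$ of $\psi_i$ consists of the *finite elements of grade $i$*. It is a finite set, closed under $\sqcap$ and downward closed under $\le$. For $f\in\mathcal F_i^\sigma$ we have $f\vec x=f(\psi_i\vec x)$.

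**Stable order.** We have $f\le g$ iff $f\vec x=f\vec y\sqcap g\vec x$ for all argument vectors $\vec x\le\vec y$. It suffices to consider finite vectors. Equivalently, $f\sqsubseteq g$ and

$$\vec x\le\vec y,\quad g\vec x\ne\bot,\quad f\vec y\ne\bot\quad\Longrightarrow\quad f\vec x\ne\bot. \tag{1}$$

All elements are monotone for both orders, and $A\prec B$ implies $A\le B$.

**Traces.** If $f\vec x=v\ne\bot$, there is a $\le$-least $\vec t\le\vec x$ with $f\vec t=v$. We call $\vec t\mapsto v$, or just $\vec t$, the *token of $f$ at $\vec x$*. The tokens of $f$ form its trace $\mathcal T(f)$, and they have grade $i$ if $f$ does. We have $f\le g$ iff $\mathcal T(f)\subseteq\mathcal T(g)$. For stably bounded elements, $\sqcap$ is intersection of traces. First-order elements are sequential; in particular, each is constant or strict in some argument.

**Game terms.** Every element of grade $i$ is denoted by a *game term* of grade $i$. Such a term is built from $\bot$, numerals $\le i$, abstraction, and case distinctions over $0,\dots,i$ on a fully applied variable. There is a $\prec$-monotone map that sends each closed term denoting an element of grade $i$ to an equivalent game term [8, Theorem 4.12].

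**Bidomains.** Every $D^\sigma$ satisfies all the bidomain axioms, except possibly these three: stably bounded pairs have stable lubs $a\vee b$; these are also extensional lubs; and $a\wedge(b\vee c)=(a\wedge b)\vee(a\wedge c)$ for bounded $b,c$.

A *chain* from $a$ to $b$ is a sequence of terms $A_1\prec B_1\cong A_2\prec\dots\prec B_n$ in which $A_1$ denotes $a$ and $B_n$ denotes $b$. We shall use the following observation.

**Lemma 2.1.** If $A\prec B$ are closed terms, there is a closed term $C$ with $C\bot\cong A$ and $C0\cong B$.

*Proof.* In $B$, replace each subterm $N$ that was filled in by $\lambda\vec y.(z;N\vec y)$. Then abstract $z$. ∎

For $I\subseteq I'\subseteq\{1,\dots,m\}$, let $S_{I,I'}\subseteq\mathbb N_\bot^m$ consist of the tuples $d$ such that $d_k=\bot$ for some $k\in I$, or all $d_k$ with $k\in I'$ are equal. A *Sieber relation* is an intersection of such relations, extended logically to all types. Every closed PCF-term is invariant under every Sieber relation [12]. By continuity, so is every element of $D^\sigma$. Two members of $\mathbb N_\bot$ are *compatible* if they are equal or one of them is $\bot$.

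## 3. Tame types: both conjectures are true

Fix a tame type $\sigma$ and a grade $i$. Put $V=\{0,\dots,i\}$ and $X=\prod_k\mathcal F_i^{\sigma_k}$.

A function component of a point $x\in X$ is either a constant function $K_v$ with $v\in V$, or a strict function, that is, a partial map from $V$ to $V$. On strict functions both orders are inclusion. The only element stably below $K_v$, other than $K_v$, is $\bot$. Extensionally, $K_v$ also lies above the strict functions whose only value is $v$.

### 3.1. Definability

For a set $J$ of function parameters, let $X_J$ consist of the points that are strict at every $j\in J$. Relative to $J$ we distinguish two kinds of *cells* $c$, each with a content $x(c)$:

- The *ground cells* are the ground parameters $k$, with content $x_k$, and the pairs $(j,u)\in J\times V$, with content $x_j(u)$.
- The *function cells* are the function parameters $j\notin J$, with content $x_j$.

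A *$J$-state* is a point of $X_J$ in which every function cell contains $\bot$ or some $K_v$. The next definition adapts the sequentiality indices of Kahn and Plotkin [4].

**Definition 3.1.** A set $\Delta\subseteq X$ is *sequential* if it is upward closed under $\sqsubseteq$ and satisfies the following condition. For every $J$ and every $J$-state $\alpha\notin\Delta$, the set
$$\Delta_\alpha=\{x\in\Delta\cap X_J\mid\alpha\le x\}$$
is empty or has an *index*. An index is a cell $c$ with $\alpha(c)=\bot$ and $x(c)\neq\bot$ for all $x\in\Delta_\alpha$.

**Theorem 3.2 (Definability).** A monotone function $F\colon X\to V_\bot$ is given by an element of $\mathcal F_i^\sigma$ iff its domain $\Delta=\{x\mid Fx\ne\bot\}$ is sequential.

The difficulty is that a term cannot ask whether a parameter is constant. We get around this with a canonical form of tokens.

Let $\Delta$ be sequential. For each $x\in\Delta$ there is a least $y\le x$ in $\Delta$, which we call $\mathrm{tok}(x)$. To see this, let $J$ be the set of strict components of $x$, so that every $y\le x$ is a $J$-state. Start with $\alpha=\bot$, and while $\alpha\notin\Delta$ fill an index $c$ with $x(c)$. At each stage $\alpha$ remains below every $y\le x$ in $\Delta$.

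Now fix any $J$. For $t\in X_J$, obtain $t^\sharp\sqsupseteq t$ as follows: in each function cell, replace a strict function with exactly one value $v$ by $K_v$. For $x\in\Delta\cap X_J$ and $t=\mathrm{tok}(x)$, define

$$\mathrm{core}_J(x)=\begin{cases}t&\text{if }t^\sharp=t,\\ \mathrm{core}_J(t^\sharp)&\text{otherwise.}\end{cases}$$

Let $n(t)$ count the function cells of $t$ that contain a strict function other than $\bot$. This number decreases at each recursive call, so the recursion terminates.

**Lemma 3.3.** Let $x\in\Delta\cap X_J$ and $s=\mathrm{core}_J(x)$.

1. For each ground cell $c$ we have $s(c)\sqsubseteq x(c)$. For each function cell $j$, either $s_j\le x_j$, or $s_j=K_v$ for some value $v$ of $x_j$.
2. If $x\sqsubseteq y\in X_J$, then $\mathrm{core}_J(y)=s$.
3. If $j\notin J$ and $x_j$ is strict, then $\mathrm{core}_J(\mathrm{core}_{J\cup\{j\}}(x))=s$.

*Proof.* (1) These properties hold for $x$ itself, and they are preserved by $\mathrm{tok}$ and by $\sharp$.

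(2) Let $t=\mathrm{tok}(x)$. We use induction on $n(t)$. Obtain $y'$ from $t$ by putting $y_j$ in place of $t_j$ wherever $t_j\neq\bot$ is strict and $y_j$ is constant. Then $t\sqsubseteq y'\le y$ and $y'\sqsubseteq t^\sharp$. In particular $\mathrm{tok}(y)=\mathrm{tok}(y')$.

If $y'=t$, we are done. Otherwise $n(\mathrm{tok}(y'))<n(t)$, and the induction hypothesis gives
$$\mathrm{core}_J(y)=\mathrm{core}_J(y')=\mathrm{core}_J(t^\sharp)=s.$$

(3) The points $x$ and $\mathrm{core}_{J\cup\{j\}}(x)$ are joined by a zigzag of $\sqsubseteq$-steps in $\Delta\cap X_J$. Apply (2). ∎

*Proof of Theorem 3.2.* **Necessity.** We show by induction on a ground game term $S$ that, if $S$ is undefined at the $J$-state $\alpha$, then its domain satisfies the condition of Definition 3.1 at $\alpha$. This is clear for $S=\bot$.

Let $S$ be a case distinction on $E$. If $E$ has a value at $\alpha$, apply the induction hypothesis to the selected branch. Otherwise there are three cases.

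- If $E$ is a ground parameter, that parameter is an index.
- If $E=f_jS'$ with $j\notin J$, then $\alpha_j=\bot$ and $j$ is an index.
- Let $E=f_jS'$ with $j\in J$. If $S'$ has a value $u$ at $\alpha$, then $(j,u)$ is an index. If not, apply the induction hypothesis to $S'$, which must converge wherever $E$ converges in $X_J$.

**Sufficiency.** By downward induction on $J$ we construct a ground term $M_J$ in the parameters. At $x\in X_J$ it returns $\mathrm{core}_J(x)$ if $x\in\Delta$, and it diverges otherwise.

For each function cell $j$ the term $M_{J\cup\{j\}}$ is already available. Consider a possible result $s$ of this term, and put $t=\mathrm{core}_J(s)$. By Lemma 3.3(1), every value of $t_j$ is a value of $s_j$. If $t_j\ne\bot$, choose arguments $u^-(s)$ and $u^+(s)$ at which $s_j$ takes the least and the greatest value of $t_j$. Define

$$W_j^\pm=\mathsf{case}\ M_{J\cup\{j\}}\ \mathsf{of}\ s\Rightarrow u^\pm(s),\qquad C_j=\mathsf{case}\ M_{J\cup\{j\}}\ \mathsf{of}\ s\Rightarrow\mathrm{core}_J(s).$$

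We define terms $N_\alpha$ for the $J$-states $\alpha$ by recursion on the number of empty cells. If $\alpha\in\Delta$, then $N_\alpha$ returns $\mathrm{core}_J(\alpha)$. If $\Delta_\alpha$ is empty, then $N_\alpha=\bot$. Otherwise choose an index $c$.

- If $c$ is a ground cell, $N_\alpha$ reads its content $v$ and continues with $N_{\alpha[c:=v]}$.
- If $c$ is a function cell $j$, then $N_\alpha$ evaluates $f_jW_j^-$ and $f_jW_j^+$. If both give the same value $v$, it continues with $N_{\alpha[j:=K_v]}$. If they give different values, it continues with $C_j$.

Put $M_J=N_\bot$. We check that it is correct at each $x\in X_J$.

*Suppose $x\in\Delta$,* and let $t=\mathrm{core}_J(x)$. We show that $N_\alpha$ returns $t$ whenever $\alpha\le t$. If $\alpha\in\Delta$, then $\alpha=t$ by minimality of $t$, and $\mathrm{core}_J(t)=t$. Otherwise $t\in\Delta_\alpha$, so $t(c)\ne\bot$.

If $c$ is a ground cell, or if $c=j$ and $x_j$ is constant, then $x(c)=t(c)$ by Lemma 3.3(1). So the next state is again below $t$.

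Let $c=j$ with $x_j$ strict. Then $M_{J\cup\{j\}}$ returns some $s$ with $s_j\le x_j$ and $\mathrm{core}_J(s)=t$, by Lemma 3.3(1) and (3). The two calls therefore give the least and the greatest value of $t_j$. If these differ, $C_j$ returns $t$. If both are $v$, then $t_j=K_v$ because $t^\sharp=t$, and the next state is below $t$.

*Suppose $x\notin\Delta$.* We show that $N_\alpha$ diverges whenever $\alpha\le x$. Here $\alpha\notin\Delta$. If the index is a function cell $j$ and $x_j$ is strict, then $W_j^-$ diverges, and so does $f_jW_j^-$. In the other cases the computation diverges or passes to a state that is still below $x$.

This completes the induction. By monotonicity, $F=F\circ\mathrm{core}_\emptyset$ on $\Delta$. So a case distinction on $M_\emptyset$ computes $F$ on $X$. Abstract the parameters and apply $\Psi_i$. ∎

### 3.2. Berry's conjectures

Let $b\in\mathcal F_i^\sigma$ have domain $\Delta\subseteq X$. Call $\Theta\subseteq\mathcal T(b)$ *secured* if $\{x\in\Delta\mid\mathrm{tok}(x)\in\Theta\}$ is upward closed under $\sqsubseteq$. This is the functional form of the securedness condition of [3]. The trace of every $a\le b$ is secured, and secured sets are closed under unions and intersections.

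**Theorem 3.4.** Let $\sigma$ be tame and $b\in\mathcal F_i^\sigma$. There is a game term $B$ of grade $i$ for $b$ such that every secured $\Theta\subseteq\mathcal T(b)$ is the trace of a game term $A\prec B$.

*Proof.* For $x\in\Delta$, let $\langle x\rangle$ be the least secured set containing $\mathrm{tok}(x)$. Add a ground parameter $z_s$ for each $s\in\mathcal T(b)$; the enlarged type is still tame. Put

$$\Delta'=\{(\vec z,x)\mid x\in\Delta\text{ and }z_s\ne\bot\text{ for all }s\in\langle x\rangle\}.$$

If $x\sqsubseteq y$, then $\langle y\rangle\subseteq\langle x\rangle$. Hence $\Delta'$ is upward closed.

Consider a state $(\vec z,\alpha)\notin\Delta'$ whose set of extensions in $\Delta'$ is nonempty. If $\alpha\notin\Delta$, an index for $\Delta_\alpha$ serves as an index. If $\alpha\in\Delta$, then all $x\ge\alpha$ have the same token, and any empty $z_s$ with $s\in\langle\alpha\rangle$ is an index. So $\Delta'$ is sequential.

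By Theorem 3.2 there is a term $C$ of grade $i$ that computes $bx$ on $\Delta'$ and diverges elsewhere. Then $C\vec 0$ denotes $b$. Given $\Theta$, put $z_s=0$ for $s\in\Theta$ and $z_s=\bot$ otherwise. Then $C\vec z\prec C\vec0$, and $C\vec z$ converges at $x$ iff $x\in\Delta$ and $\mathrm{tok}(x)\in\Theta$. Apply the monotone map to game terms. ∎

**Theorem 3.5.** If $\sigma$ is tame, then $D^\sigma$ is a bidomain, and stable lubs are unions of traces.

*Proof.* Let $a,b\le c$. The set $\mathcal T(\psi_ia)\cup\mathcal T(\psi_ib)$ is a secured subset of $\mathcal T(\psi_ic)$. By Theorem 3.4 it is the trace of an element $d_i$. The $d_i$ form a stable chain, whose lub has the trace $\mathcal T(a)\cup\mathcal T(b)$. This element is $a\vee b$. It is the pointwise lub, hence also the extensional lub.

Stable glbs now exist by bounded completeness. For bounded $b,c$ and any $a$, put $e=a\wedge(b\vee c)$. Comparing traces gives
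$$e=(e\sqcap b)\vee(e\sqcap c)\le(a\wedge b)\vee(a\wedge c).$$
The reverse inequality always holds. ∎

## 4. All other types: no chain and no bidomain

Put $\beta=\iota\to\iota\to\iota$. Both counter-examples have the type $\beta\to\iota$, with parameter $g$. We abbreviate $[gMN=0]$ by $\langle M,N\rangle$, and we specify arguments by their traces.

### 4.1. Two elements without a chain

Consider the terms of grade 2

$$S=\big\langle(\langle\bot,2\rangle;1),\,1\big\rangle,\qquad a=\lambda g.\,S;\langle0,0\rangle,\qquad b=\lambda g.\,\langle0,S\rangle,$$

and the arguments

$$t=\{0\bot\mapsto0\},\qquad r=\{00\mapsto0,\ \bot1\mapsto0\},\qquad r'=\{00\mapsto0,\ 11\mapsto0,\ \bot2\mapsto0\}.$$

Then $ar=ar'=bt=0$ and $at=\bot$.

The idea is that $a$ removes $t$ by evaluating $S$ first. A term that must still converge on $t$ cannot do this.

**Proposition 4.1.** We have $a\le b$, but there is no chain from $a$ to $b$.

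*Proof.* Clearly $a\sqsubseteq b$. To check (1), let $g\le g'$ and $bg=ag'=0$. Since $S$ converges at $g'$, we have $g'\bot1=0$ or $g'\bot2=0$. So $g'$ is constant or strict in its second argument. In the first case $g=g'$, because $g\neq\bot$. In the second case $g$ is strict in that argument too, and $bg=0$ forces $S$ and $\langle0,0\rangle$ to converge at $g$. In both cases $ag=0$.

Let $R$ be the Sieber relation of those $(d_1,d_2,d_3,d_4)$ that are pairwise compatible, and are all equal if $d_1,d_3,d_4$ are defined. We claim that $(t,t,r,r')\in R$.

Apply this tuple to $u,v\in R$. The results are compatible. Suppose that results 1, 3 and 4 are defined. Then $u_1=0$, so $u_4\ne1$, and therefore $v_4\in\{0,2\}$. Also $v_3\in\{0,1\}$. Compatibility gives $v_3=v_4=0$, and hence $u_3=u_4=0$. So $u_2=0$, and result 2 is $0$. This proves the claim.

Let $A\prec B$. Since $(0,\bot,\bot,\bot)\in R$, Lemma 2.1 gives $(Bt,At,Ar,Ar')\in R$. Every term in a chain from $a$ to $b$ converges on $r$ and $r'$. So convergence on $t$ passes down the chain from $b$ to $a$, a contradiction. ∎

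### 4.2. A bounded set without a stable lub

For $p\in\{0,1\}$, put $\bar p=1-p$ and $c_p=2+p$. Consider the terms of grade 3

$$
\begin{aligned}
S_p&=\Big\langle\big(\big\langle([g\,p\,1=1];\bar p),\,c_{\bar p}\big\rangle;\bar p\big),\,c_p\Big\rangle, & \mu&=[g\,2\,1=1],\\
b&=\lambda g.\,\langle0,(\mu;S_0)\rangle;\langle1,(\mu;S_1)\rangle, & b'&=\lambda g.\,\mu;bg,
\end{aligned}
$$

and the arguments

$$
\begin{aligned}
x_p&=\{p0\mapsto0,\ p1\mapsto1,\ \bar p\bot\mapsto0,\ 21\mapsto1\},\\
r_p&=\{00\mapsto0,\ 10\mapsto0,\ \bot c_p\mapsto0,\ p\,c_{\bar p}\mapsto0,\ 21\mapsto1\},\\
t&=\{0\bot\mapsto0,\ 1\bot\mapsto0\},\qquad t^+=t\cup\{21\mapsto1\}.
\end{aligned}
$$

The functions $x_p,t,t^+$ are strict in the first argument, and the $r_p$ are strict in the second. All of them are sequential.

Let $Y=\{x_0,x_1,r_0,r_1\}$. Direct evaluation shows that $b$ and $b'$ return $0$ on $Y$, that $bt=0$, and that $b't=\bot$. For $y\in Y$, let $e_y$ be the finite element that returns $0$ on all $g\sqsupseteq y$ and diverges elsewhere. It is defined by testing the tokens of $y$ one after the other.

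The idea is that every upper bound of the $e_y$ must converge on $t^+$. It may test the token $21\mapsto1$ outside its calls, like $b'$, or only inside them, like $b$. These two choices have no common refinement.

**Proposition 4.2.** The four elements $e_y$ have $b$ and $b'$ as stable upper bounds, but they have no stable lub.

*Proof.* We have $e_y\sqsubseteq b'\sqsubseteq b$. By (1), both bounds follow if we show that $g\le g'\sqsupseteq y$ and $bg=0$ imply $g\sqsupseteq y$.

We use two properties of $S_p$. If it converges at $g$, then $g\,\bar p\,c_p=0$. If in addition $g$ is strict in its first argument, then $g\,p\,1=1$. Note also that $g'$ takes two values, so it is not constant.

*Case $y=x_p$.* Since $g'\bar p\bot=0$, both $g'$ and $g$ are strict in the first argument. Since $g'p0\ne g'p1$, we have $gp\bot=\bot$. So $bg=0$ forces $\mu$ and $S_p$ to converge, and $gp0=0$. Hence $g21=1$, $gp1=1$ and $g\bar pc_p=0$. The last equation and $g'\bar p\bot=0$ give $g\bar p\bot=0$ by (1). Thus $g\sqsupseteq x_p$.

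*Case $y=r_p$.* Since $g'\bot c_p=0$, both $g'$ and $g$ are strict in the second argument. So $\mu$, $S_0$ and $S_1$ converge, and $g00=g10=0$. Hence $g21=1$, $g\,p\,c_{\bar p}=0$ and $g\bar pc_p=0$. By (1), the last equation gives $g\bot c_p=0$. Thus $g\sqsupseteq r_p$.

Next we show that every element that converges on $Y$ converges on $t^+$. Define a Sieber relation $R$, with coordinates named $x_0,x_1,r_0,r_1,t^+$, by two conditions:

- for each $p$, the coordinates $x_p,r_0,r_1$ are pairwise compatible;
- if the first four coordinates are defined, then all five are equal.

It suffices to show that $(x_0,x_1,r_0,r_1,t^+)\in R$. Apply this tuple to $u,v\in R$.

The only inputs of tokens with value $1$ in $x_p,r_0,r_1$ are $p1$ and $21$. Neither is compatible with the input of a token of value $0$ in these three functions. So the results satisfy the first condition.

Suppose that the first four results are defined. Then $u_{x_0}$ and $u_{x_1}$ are defined, and $v_{r_0}=v_{r_1}=w$ for some $w\le3$.

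- Let $w=c_p$. Then $r_{\bar p}$ requires $u_{r_{\bar p}}=\bar p$, so $u_{x_{\bar p}}=\bar p$. Now $x_{\bar p}$ requires $v_{x_{\bar p}}\in\{0,1\}$, which is incompatible with $w$. This case cannot occur.
- Let $w=1$. Then the first four coordinates of $u$ are $2$, and hence those of $v$ are $1$. The same follows for the fifth coordinates, and all results are $1$.
- Let $w=0$. Then the first four coordinates of $u$ have a common value in $\{0,1\}$, and so does the fifth. The results at $r_0,r_1,t^+$ are $0$, and the other two are $0$ by compatibility.

Finally, suppose that $e$ is a stable lub of the $e_y$. Then $et^+\neq\bot$. From $e\le b$, $t\le t^+$ and $bt=0$ we get $et\neq\bot$ by (1). This contradicts $e\le b'$. ∎

### 4.3. The classification

**Theorem 4.3 (Main Theorem).** For every type $\sigma$ the following are equivalent.

1. $\sigma$ is tame.
2. $D^\sigma$ is a bidomain.
3. $(D^\sigma,\le)$ is bounded complete.
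4. Every finite $b\in D^\sigma$ has a game term $B$ such that every $a\le b$ is denoted by some $A\prec B$.
5. Any finite $a\le b$ in $D^\sigma$ are denoted by normal forms $A\prec B$.
6. Any finite $a\le b$ in $D^\sigma$ are joined by a chain.

*Proof.* Theorems 3.5 and 3.4 give (1)⇒(2) and (1)⇒(4). The implications (2)⇒(3) and (4)⇒(5)⇒(6) are immediate. It remains to refute (3) and (6) when $\sigma$ is not tame.

Write $\rho\trianglelefteq\tau$ if there are closed terms $I\colon\rho\to\tau$ and $P\colon\tau\to\rho$ with $P\circ I=\mathrm{id}$. This relation is transitive, and $\to$ preserves it in both arguments. Moreover $\tau\trianglelefteq\rho\to\tau$ for all $\rho,\tau$.

Some parameter type $\sigma_k$ of $\sigma$ is neither $\iota$ nor $\iota\to\iota$. If $\sigma_k$ has at least two parameters, then $\beta\trianglelefteq\sigma_k$. Otherwise $(\iota\to\iota)\to\iota\trianglelefteq\sigma_k$. In that case we use $\beta\trianglelefteq(\iota\to\iota)\to\iota$, which is witnessed by

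$$g\mapsto\lambda f.\,g(f0)(f1),\qquad F\mapsto\lambda xy.\,F(\lambda u.\,\mathsf{if}\ u\ \mathsf{then}\ x\ \mathsf{else}\ y).$$

In either case $\beta\to\iota\trianglelefteq\sigma$, say by $I$ and $P$.

If (3) held for $\sigma$, then $P(\bigvee_y Ie_y)$ would be a stable lub of the $e_y$, contrary to Proposition 4.2.

Let $a\le b$ be as in Proposition 4.1. As they are finite, $P(\psi_m(Ia))=a$ and $P(\psi_m(Ib))=b$ for large $m$. If (6) held for $\sigma$, there would be a chain from $\psi_m(Ia)$ to $\psi_m(Ib)$. Applying $P$ to its terms would give a chain from $a$ to $b$. ∎

## 5. The improved chain conjecture

Consider two constants of type $(\iota\to\iota)\to\iota$:

$$
\mathsf{strict?}\,f=\begin{cases}0&\text{if } f0\ne\bot,\ f\bot=\bot,\\1&\text{if }f\bot\ne\bot,\\\bot&\text{otherwise,}\end{cases}
\qquad
\mathsf{str}\,f=\begin{cases}0&\text{if }f0=0,\ f\bot=\bot,\\\bot&\text{otherwise.}\end{cases}
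$$

The second is definable from the first. We interpret both in the strongly stable model $\mathcal S$ [2], about which we use the following facts [6, 11]:

- Its elements of function type are continuous stable functions, under the stable order.
- Its first-order elements are the sequential functions, as in $D$.
- It is a computationally adequate model of PCF+$\mathsf{strict?}$.

It follows that a PCF-term of order at most 2 denotes the same function in $\mathcal S$ as in $D$. Invariance of PCF-terms under Sieber relations also holds in $\mathcal S$, by the same induction on terms.

Let $\mathrm{unstr}(M)$ be $M$ with every $\mathsf{str}$ replaced by $\mathsf{str}^+=\lambda f.[f0=0]$. In $\mathcal S$ we have $\mathsf{str}\le\mathsf{str}^+$. Following [8], for closed PCF-terms $A,B$ we write $A\prec^sB$ if some term $M$ of PCF+$\mathsf{str}$ is equivalent to $A$ in PCF+$\mathsf{str}$ and satisfies $\mathrm{unstr}(M)\cong B$.

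The *improved chain conjecture* says that any finite $a\le b$ are joined by a sequence of terms in which every step is $\prec$ or $\prec^s$.

### 5.1. One step suffices up to second order

**Theorem 5.1.** Let $A,B$ denote finite elements $a,b$ of a type of order at most 2. Then $a\le b$ iff $A\prec^sB$.

*Proof.* "If" follows from $\mathsf{str}\le\mathsf{str}^+$. For the converse, let $a\le b$ have grade $i$ and parameters $g_1,\dots,g_n$.

A *pattern* is a triple $\pi=(j,\vec p,v)$, where $\vec p$ is a vector of arguments for $g_j$ from $\{\bot,0,\dots,i\}$ and $v\le i$. A token $\vec q\mapsto v$ of the $j$-th argument *matches* $\pi$ if $\vec p\sqsubseteq\vec q$. For a token $t=(t_1,\dots,t_n)$ of $b$, let $\Pi(t)$ be the set of patterns $(j,\vec p,v)$ matched by some token of $t_j$. The tokens of $t_j$ are pairwise incomparable, so they can be read off from the maximal patterns. Hence $\Pi(t)$ determines $t$.

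Fix $\pi=(j,\vec p,v)$ and write $g=g_j$. For a ground term $Z$ and a position $l$ with $p_l\ne\bot$, put

$$E_l(Z)=g\,u_1\cdots\big(\text{if }u_l=p_l\text{ then }(Z;u_l)\text{ else }u_l\big)\cdots u_k.$$

Suppose that $g\vec u$ converges with token $\vec q$. Then $E_l(Z)$ converges iff $q_l\ne p_l$ or $Z$ converges. Let $E(Z)$ be the nesting $E_{l_1}(E_{l_2}(\cdots Z\cdots))$ over all such positions, and put

$$g^{\pi,Z}=\lambda\vec u.\ \text{if }g\vec u=v\text{ then }(E(Z);v)\text{ else }g\vec u.$$

If $Z$ converges, this is $g$. If $Z$ diverges, it is $g$ with the tokens that match $\pi$ removed.

Put $H_\pi(Z)=B\,g_1\cdots g_j^{\pi,Z}\cdots g_n$. For the rest of the proof, assume that $b\vec g$ converges, with token $t$. Then

$$H_\pi(Z)\text{ converges}\iff\pi\notin\Pi(t)\text{ or }Z\text{ converges}.$$

For $s\in\mathcal T(b)$, let $\pi_1,\dots,\pi_r$ list $\Pi(s)$, and let $\rho_1,\dots,\rho_m$ list the other patterns. Define

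$$L_s=H_{\pi_1}\Big(\cdots H_{\pi_r}\big(\mathsf{str}(\lambda z.\,H_{\rho_1}(z);\dots;H_{\rho_m}(z);0)\big)\cdots\Big).$$

The call of $\mathsf{str}$ converges iff some $\rho_k$ lies in $\Pi(t)$. So $L_s$ converges iff $\Pi(t)\ne\Pi(s)$, that is, iff $t\ne s$. On the other hand, $\mathrm{unstr}(L_s)$ converges whatever $t$ is.

Let $s_1,\dots,s_l$ list $\mathcal T(b)\setminus\mathcal T(a)$, and put
$$M=\lambda\vec g.\,B\vec g;L_{s_1};\dots;L_{s_l};B\vec g.$$
Then $M$ and $A$ have the same denotation in $\mathcal S$, and $\mathrm{unstr}(M)\cong B$. ∎

### 5.2. No number of steps suffices at third order

We use two parameters, $F\colon(\iota\to\iota)\to\iota\to\iota$ and $h\colon\iota\to\iota\to\iota\to\iota$. Put $f^0=\{0\mapsto0\}$ and $f^{01}=\{0\mapsto0,1\mapsto1\}$, and define the tests

$$
\begin{aligned}
T_1&=[Ff^00=0];[h01\bot=0],\\
T_2&=T_1;[FK_0\bot=0],\\
T_3&=[Ff^{01}0=0];[FK_01=1];[h010=0];[h\bot01=1];[h1\bot0=1].
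\end{aligned}
$$

The example consists of two elements of grade 1:

$$
\begin{aligned}
a&=\lambda Fh.\ \mathsf{case}\ FK_01\ \mathsf{of}\ 0\Rightarrow T_2,\ 1\Rightarrow T_3,\\
b&=\lambda Fh.\ \big[F\,(\lambda u.\,\mathsf{case}\ u\ \mathsf{of}\ 0\Rightarrow0,\ 1\Rightarrow(T_3;1))\ 0=0\big];\ [h\,0\,1\,T_3=0].
\end{aligned}
$$

The element $a$ converges iff $T_2$ or $T_3$ succeeds. Distinguishing whether $T_3$ succeeds, we see that $b$ converges iff $T_1$ or $T_3$ succeeds.

We need three arguments, $p_1=(F_1,h_1)$, $p_2=(F_2,h_1)$ and $p_3=(F_3,h_3)$, where

$$
\begin{aligned}
F_1&=\lambda fy.\,[y=0];[f0=0],\qquad F_2=\lambda fy.\,\big[f\,[y=0]=0\big],\\
F_3&=\lambda fy.\,\mathsf{case}\ y\ \mathsf{of}\ 0\Rightarrow([f0=0];[f1=1]),\ 1\Rightarrow([f\bot=0];1),\\
h_1&=\{01\bot\mapsto0\},\qquad h_3=\{010\mapsto0,\ \bot01\mapsto1,\ 1\bot0\mapsto1\}.
\end{aligned}
$$

The function $h_3$ is sequential, starting with its third argument. Each $p_k$ passes $T_k$, and $ap_1=\bot$.

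The idea is that $F_1$ and $F_2$ differ only when $f$ is constant. A term that must converge on both $p_1$ and $p_3$ can never make such a call, so even $\mathsf{str}$ cannot tell $p_1$ from $p_2$.

**Theorem 5.2.** We have $a\le b$, but no sequence of $\prec$-steps and $\prec^s$-steps leads from $a$ to $b$. So the improved chain conjecture is false at third order.

*Proof.* No argument passes both $T_1$ and $T_3$. Its component $h$ would be non-constant and defined at $01\bot$, $\bot01$ and $1\bot0$, and so would not be sequential. (This is Berry's familiar triple.)

Clearly $a\sqsubseteq b$. To check (1), let $(F,h)\le(F',h')$, with $b$ convergent on the first pair and $a$ on the second. If $(F,h)$ passes $T_3$, we are done. Otherwise it passes $T_1$. Then $(F',h')$ passes $T_1$ as well, so it fails $T_3$ and must pass $T_2$. Now $FK_00=0$ by monotonicity, and $F'K_0\bot=0$. By (1) we get $FK_0\bot=0$, so $(F,h)$ passes $T_2$. Thus $a\le b$.

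In $\mathcal S$, consider the relation

$$R=\{d\in\mathbb N_\bot^4\mid d_2\sqsubseteq d_1,\text{ and if }d_1,d_4\ne\bot\text{ then }d_1=d_4\text{ and }d_2=d_3\}.$$

It is the Sieber relation $S_{2,12}\cap S_{14,14}\cap S_{124,1234}\cap S_{134,1234}$. It contains $(0,0,0,0)$, $(0,\bot,\bot,0)$ and $(\bot,\bot,\bot,1)$. So every $f\in R$ of type $\iota\to\iota$ satisfies $f_20\sqsubseteq f_10$, and

$$f_10=f_40=0\quad\Longrightarrow\quad f_20=f_30\ \text{ and }\ f_2\bot=f_3\bot. \tag{2}$$

This shows at once that $(\mathsf{str}^+,\mathsf{str},\mathsf{str},\mathsf{str}^+)\in R$.

Next we show $(F_1,F_1,F_2,F_3)\in R$. Apply this tuple to $f,y\in R$, with results $d$. Clearly $d_2\sqsubseteq d_1$. Let $d_1,d_4$ be defined. Then $y_1=y_4=0$, $y_2=y_3$, $f_10=f_40=0$ and $f_41=1$. So $d_1=d_4=0$.

If $f_3\bot=0$, then $f_2\bot=0$ by (2). Applying $f$ to $(\bot,\bot,\bot,1)$ would then give first coordinate $0$ and fourth coordinate $1$, which $R$ forbids. So $f_3\bot\neq0$, and therefore $F_2f_3y_3=F_1f_3y_3$. By (2) and $y_2=y_3$, this equals $d_2$.

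We also have $(h_1,h_1,h_1,h_3)\in R$. Apply this tuple to $u,v,w\in R$. Again $d_2\sqsubseteq d_1$ is clear. If $d_1,d_4$ are defined, then $u_1=0$ and $v_1=1$, so $h_3$ must use its token $010\mapsto0$. Hence $d_1=d_4$, $u_2=u_3$ and $v_2=v_3$, and so $d_2=d_3$.

Now consider one step from $A$ to $B$. There are a closed PCF-term $C$ and elements $e\le e'$ with $(e',e,e,e')\in R$, such that $Ce$ and $Ce'$ agree with $A$ and $B$ on PCF-definable arguments. For a $\prec$-step take $e=\bot$ and $e'=0$, by Lemma 2.1. For a $\prec^s$-step take $e=\mathsf{str}$ and $e'=\mathsf{str}^+$. It follows that $A\sqsubseteq B$ and

$$(Bp_1,\ Ap_1,\ Ap_2,\ Bp_3)\in R.$$

All terms of a sequence from $a$ to $b$ converge on $p_2$ and $p_3$. So convergence on $p_1$ passes down the sequence from $b$ to $a$, a contradiction. ∎

## 6. The stable order is the image of the syntactic order of PCF+strict?

A term of PCF+$\mathsf{strict?}$ can behave like a PCF-element although it uses the new constant internally. We express this by a logical relation between closed terms and elements of $D$.

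At type $\iota$, put $P\Vdash d$ if $d$ is the result of $P$, with $\bot$ standing for divergence. At function types, put $P\Vdash f$ if $PQ\Vdash fx$ whenever $Q\Vdash x$. We then say that $P$ *realizes* $f$.

By induction on terms, every closed $\mathsf Y$-free PCF-term realizes its denotation. So every finite element has a realizer, and a term realizes at most one element.

The main step is to compute tokens. The next lemma is reminiscent of Longley's modulus functional [6], but it computes tokens in $D$. As Proposition 4.2 shows, these may contain more than the computation actually inspects.

**Lemma 6.1.** For every type $\sigma$ and grade $i$ there is a closed term $\mathrm{Tok}^\sigma$ of PCF+$\mathsf{strict?}$ with the following property. Let $P\Vdash f$ and $Q_k\Vdash x_k$, where $f\in\mathcal F_i^\sigma$ and all $x_k$ have grade $i$. Then $\mathrm{Tok}^\sigma P\vec Q$ returns the token of $f$ at $\vec x$, with its value, if $f\vec x\ne\bot$. Otherwise it diverges.

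We first note what such a term provides. Let $\mathcal K^\sigma$ be the finite set of all expressions $s=(\vec w\mapsto v_s)$ of grade $i$ that fit the type $\sigma$. With one ground variable $z_s$ for each $s\in\mathcal K^\sigma$, put

$$Q[\vec z]=\lambda\vec w.\ \mathsf{case}\ \mathrm{Tok}^\sigma Q\,(\Psi_iw_1)\cdots(\Psi_iw_m)\ \mathsf{of}\ s\Rightarrow(z_s;v_s).$$

For $U\subseteq\mathcal K^\sigma$, let $Q[U]$ be the instance with $z_s=0$ for $s\in U$ and $z_s=\bot$ otherwise. Then

$$Q\Vdash x\in\mathcal F_i^\sigma,\quad y\le x,\quad U\cap\mathcal T(x)=\mathcal T(y)\quad\Longrightarrow\quad Q[U]\Vdash y. \tag{3}$$

Indeed, $y\vec w=y(\psi_i\vec w)$, and this is defined exactly when $x$ has a token at $\psi_i\vec w$ that belongs to $\mathcal T(y)$.

*Proof of Lemma 6.1.* We use induction on $\sigma=\sigma_1\to\dots\to\sigma_n\to\iota$. The term first evaluates $P\vec Q$, which gives the value. For $n=0$ there is nothing more to do.

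Assume that $P\vec Q$ converges, and let $\vec y$ be the token. We compute each $y_k$ separately. By induction, $\mathrm{Tok}^{\sigma_k}$ and (3) are available for $\sigma_k$.

*Step 1: the tokens that are used.* For $U\subseteq\mathcal K^{\sigma_k}$, let $\phi(U)$ be the result of $PQ_1\cdots Q_k[U]\cdots Q_n$. By (3), $\phi(\mathcal K^{\sigma_k})$ is defined. As a function of $\vec z$, this term is first-order and stable. So there is a set $U_0$ such that $\phi(U)$ is defined iff $U_0\subseteq U$.

We compute $U_0$ by applying $\mathsf{strict?}$ to each $z_s$ in turn, with the other variables set to $0$. For $y\le x_k$, (3) gives $\phi(\mathcal T(y))=fx_1\cdots y\cdots x_n$. Hence

$$y_k\le y\iff U_0\subseteq\mathcal T(y)\qquad\text{for all }y\le x_k. \tag{4}$$

*Step 2: saturation.* Starting with $U=U_0$, we enlarge $U$ while keeping $U\subseteq\mathcal T(y_k)$.

Let $m(U)$ be the extensional glb of all $e\in\mathcal F_i^{\sigma_k}$ that satisfy $e\vec w=v$ for every $(\vec w\mapsto v)\in U$. Since $y_k$ is one of them, $m(U)\sqsubseteq y_k$. Since glbs are pointwise, $m(U)$ satisfies the same equations.

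For each token $\vec w$ of $m(U)$, evaluate $\mathrm{Tok}^{\sigma_k}Q_k\vec W$, where $\vec W$ are game terms for $\vec w$. This converges, because $y_k\vec w$ is defined. The result is the token of $x_k$ at $\vec w$, and it belongs to $\mathcal T(y_k)$ because $y_k\le x_k$. Add all the results to $U$, and repeat until $U$ no longer grows. Then return $m=m(U)$.

There are only finitely many sets $U$, so this procedure can be written as a finite case distinction. It remains to show that $m=y_k$.

Every token $\vec w$ of $m$ lies stably above a member of $U$. As $m$ converges on that member, the two are equal by minimality of $\vec w$. So $\mathcal T(m)\subseteq U\subseteq\mathcal T(y_k)$, and $m\le y_k$.

Conversely, $m$ converges on each member of $U$, and each member is a token of $y_k\ge m$. So $U\subseteq\mathcal T(m)$. In particular $U_0\subseteq\mathcal T(m)$, and (4) gives $y_k\le m$. ∎

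**Theorem 6.2.** Let $a,b$ be finite elements of any type. Then $a\le b$ iff there are closed terms $A\prec B$ of PCF+$\mathsf{strict?}$ with $A\Vdash a$ and $B\Vdash b$. Moreover, $B$ can be chosen to depend only on $b$.

*Proof.* Let $b$ have grade $i$, and let $Q$ be a game term for $b$. By (3), the term $B=Q[\mathcal T(b)]$ realizes $b$. For every $a\le b$, the term $A=Q[\mathcal T(a)]$ realizes $a$, and $A\prec B$.

Conversely, let $A\prec B$ realize $a$ and $b$, and let $\vec x\le\vec y$ be finite arguments. By the first part, there are realizers $X_k\prec Y_k$ of $x_k$ and $y_k$. In $\mathcal S$ the syntactic order implies the stable order, so $A\vec X=A\vec Y\sqcap B\vec X$. This says that $a\vec x=a\vec y\sqcap b\vec x$. ∎

## 7. The maximality conjecture

Conjecture 7.2 of [8] says that a term without $\mathsf Y$ and without $\bot$ is stably maximal. Taken literally, it has the trivial exception $\mathsf{pre}\,0\cong\bot$. We therefore read $\mathsf{pre}$ as the total predecessor $\lambda x.\,\mathsf{if}\ x\ \mathsf{then}\ 0\ \mathsf{else}\ \mathsf{pre}\,x$.

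Call an element of type $\iota$ *total* if it is defined, and a function *total* if it preserves totality. By induction on terms, the closed terms in question denote total elements.

**Theorem 7.1.** Every total element is stably maximal.

*Proof.* Every finite element $x$ lies stably below a total one. To see this, take a game term for $x$ and expand its case distinctions into conditionals. Then replace each $\bot$, including those in the default branches, by $\lambda\vec w.0$. The resulting term is total by induction on the game term.

Now let $a\le b$ with $a$ total. For finite $\vec x$, choose total $\vec y\ge\vec x$. Then $a\vec y$ is defined, so $a\vec y=b\vec y\sqsupseteq b\vec x$. Hence $a\vec x=a\vec y\sqcap b\vec x=b\vec x$, and so $a=b$. ∎

## 8. Outlook

Berry's conjectures are now decided at every type. We have also seen how much control is needed to recover the stable order from syntax. None is needed exactly at the tame types, $\mathsf{str}$ suffices up to second order but not at third order, and $\mathsf{strict?}$ suffices everywhere.

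Our classification lets the grade vary, and the examples of Section 4 have grades 2 and 3. We have not determined what happens at each fixed small grade. In particular, one conjecture of [8] remains undecided here: the finite problem whether $\mathcal F_1^{\beta\to\iota}$ is a bidomain (Conjecture 6.11). We also do not know at exactly which types of order at least 3 the improved chain conjecture fails.

## References

[1] G. Berry. *Modèles complètement adéquats et stables des lambda-calculs typés.* Thèse, Université Paris VII, 1979.

[2] A. Bucciarelli and T. Ehrhard. Sequentiality and strong stability. *Proc. LICS*, 1991.

[3] P.-L. Curien, G. Plotkin and G. Winskel. Bistructures, bidomains, and linear logic. In *Proof, Language, and Interaction*, MIT Press, 2000.

[4] G. Kahn and G. Plotkin. Concrete domains. *Theoretical Computer Science* 121, 1993.

[5] J. Laird. Sequentiality in bounded biorders. *Fundamenta Informaticae* 65, 2005.

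[6] J. Longley. The sequentially realizable functionals. *Annals of Pure and Applied Logic* 117, 2002.

[7] R. Milner. Fully abstract models of typed λ-calculi. *Theoretical Computer Science* 4, 1977.

[8] F. Müller. On Berry's conjectures about the stable order in PCF. *Logical Methods in Computer Science* 8(4:7), 2012. arXiv:1108.0556.

[9] D. Normann. The sequential functionals of type $(\iota\to\iota)^n\to\iota$ form a dcpo for all $n\in\mathbb N$. *Logical Methods in Computer Science* 14(1:23), 2018.

[10] D. Normann and V. Sazonov. The extensional ordering of the sequential functionals. *Annals of Pure and Applied Logic* 163, 2012.

[11] L. Paolini. A stable programming language. *Information and Computation* 204, 2006.

[12] K. Sieber. Reasoning about sequential functions via logical relations. In *Applications of Categories in Computer Science*, Cambridge University Press, 1992.
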